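\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\OSU}{\varOmega^{SU}}
\newcommand{\e}{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Calabi--Yau generators for $SU$-bordism: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limonchenko, L\"u and Panov proved that anticanonical hypersurfaces in products of complex projective spaces generate the ring $\varOmega^{SU}[\frac12]$. We give a short proof of this theorem and of its integral refinement. The proof rests on the fact that the anticanonical degrees $(i+1)^i$ of $\mathbb CP^i$ and $2i^i$ of $\mathbb CP^1\times\mathbb CP^{i-1}$ have greatest common divisor $1$ or~$2$. It also shows that products with at most four factors suffice.
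\end{abstract}

\maketitle

\section{Preliminaries: $SU$-bordism and anticanonical hypersurfaces}

An \emph{$SU$-manifold} is a closed smooth manifold with a complex structure on its stable tangent bundle and a trivialisation of the determinant line bundle. The bordism classes of $SU$-manifolds form a graded ring~$\OSU$. By a \emph{Calabi--Yau manifold} we mean a compact K\"ahler manifold whose integral first Chern class is zero.

For a complex vector bundle $\xi$ with Chern roots $x_1,\ldots,x_l$ and for $i\ge1$, put $s_i(\xi)=x_1^i+\cdots+x_l^i$. This class is additive under Whitney sums. The \emph{$s$-number} of a stably complex manifold $M$ of real dimension $2i$ is
\[
  s_i(M)=\langle s_i(\T M),[M]\rangle .
\]
It is an additive bordism invariant, and it vanishes on a product of two manifolds of positive dimension.

Let $m_i=p$ if $i+1$ is a positive power of a prime $p$, and $m_i=1$ otherwise. Let $\e_i=1$ for even $i$, and $\e_i=2$ for odd~$i$. Put
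\[
  g(3)=48,\qquad g(n)=\e_n\,m_{n-1}m_{n-2}\quad\text{for }n\ge4 .
\]
As in~\cite{llp}, the starting point is the classical structure theorem. For the form stated here, see also \cite[Chapter~X]{stong} and \cite[Theorem~7.1]{clp}; the latter uses the opposite sign for~$y_2$.

\begin{theorem}[Novikov \cite{novikov}]\label{novikov}
There are classes $y_i\in\OSU_{2i}$, $i\ge2$, with $s_i(y_i)=g(i+1)$, such that $\OSU[\frac12]$ is the polynomial ring $\Z[\frac12][y_2,y_3,\ldots]$.
\end{theorem}

The manifolds we need are a special case of Batyrev's hypersurfaces in toric Fano varieties~\cite{batyrev}.

\begin{construction}
For a partition $\sigma=(\sigma_1,\ldots,\sigma_k)$ of $n$ into positive parts, put
\[
  V_\sigma=\C P^{\sigma_1}\times\cdots\times\C P^{\sigma_k},\qquad
  \alpha(\sigma)=\langle c_1(V_\sigma)^n,[V_\sigma]\rangle .
\]
The number $\alpha(\sigma)$ is the \emph{anticanonical degree} of $V_\sigma$. The line bundle $\det\T V_\sigma=\mathcal O(\sigma_1+1,\ldots,\sigma_k+1)$ is very ample, so a generic section defines a smooth hypersurface $N_\sigma\subset V_\sigma$ dual to $c_1(V_\sigma)$. As smooth complex bundles,
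\begin{equation}\label{normal}
  \T N_\sigma\oplus(\det\T V_\sigma)|_{N_\sigma}\cong\T V_\sigma|_{N_\sigma}.
\end{equation}
Hence $c_1(N_\sigma)=0$, and $N_\sigma$ is a Calabi--Yau manifold. For $n\ge3$ it is simply connected by the Lefschetz theorem. It therefore has a unique $SU$-structure compatible with its complex structure, and defines a class $[N_\sigma]\in\OSU_{2n-2}$.
\end{construction}

For $n\ge3$, let $\widehat P(n)$ be the set of partitions of $n$ in which no part exceeds $n-2$. The following calculation is \cite[Lemma~2.1]{llp}; we include its proof.

\begin{lemma}\label{snumber}
If $\sigma\in\widehat P(n)$, then $s_{n-1}(N_\sigma)=-\alpha(\sigma)$.
\end{lemma}
\begin{proof}
Let $u_r\in H^2(V_\sigma;\Z)$ be the hyperplane class of the $r$th factor. Since $\sigma_r\le n-2$, we have $u_r^{n-1}=0$, so $s_{n-1}(\T V_\sigma)=\sum_r(\sigma_r+1)u_r^{n-1}=0$. By~\eqref{normal}, the class $s_{n-1}(\T N_\sigma)$ is then the restriction of $-c_1(V_\sigma)^{n-1}$. Its value on $[N_\sigma]$ is $-\alpha(\sigma)$, because $N_\sigma$ is dual to $c_1(V_\sigma)$.
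\end{proof}

\section{Calabi--Yau generators from two anticanonical degrees}

By the results above, the problem is to express $g(n)$ as an integral combination of the numbers $\alpha(\sigma)$ with $\sigma\in\widehat P(n)$. Limonchenko, L\"u and Panov~\cite{llp} solve it one prime at a time. They use Mosley's results~\cite{mosley} on the $p$-adic orders of multinomial coefficients, with his three families of partitions into prime powers, and treat seven cases according to the form of~$n$. Their result is reviewed in \cite[\S12]{clp}.

Here we use the same partitions for all primes and cancel the unwanted factors in $\alpha(\sigma)$, so that only binomial coefficients remain. The model is Milnor's construction of generators for complex bordism from hypersurfaces of bidegree $(1,1)$ in $\C P^i\times\C P^j$, whose $s$-numbers are $-\binom{i+j}i$ for $i,j\ge2$; see \cite[Appendix~D]{bp}.

Let $\rho$ and $\tau$ be partitions of $i$ and $j$, and let $\rho\cup\tau$ be the partition of $i+j$ formed by the parts of both. The first Chern class of $V_\rho\times V_\tau$ is $c_1(V_\rho)+c_1(V_\tau)$. Only one term survives in the binomial expansion of its $(i+j)$th power, which gives the standard formula
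\begin{equation}\label{product}
  \alpha(\rho\cup\tau)=\binom{i+j}{i}\alpha(\rho)\,\alpha(\tau).
\end{equation}
Since $c_1(\C P^i)$ is $i+1$ times the hyperplane class, for $i\ge2$ we get
\[
  \alpha(i)=(i+1)^i,\qquad \alpha(1,i-1)=i\cdot2\cdot i^{i-1}=2i^i .
\]
As $i$ and $i+1$ are coprime, the greatest common divisor of these two degrees is $\gcd((i+1)^i,2)=\e_i$. This is the key observation. Choose integers $a_i$, $b_i$ with
\begin{equation}\label{bezout}
  a_i\,\alpha(i)+b_i\,\alpha(1,i-1)=\e_i .
\end{equation}

Let $I_n\subset\Z$ be the subgroup generated by the numbers $\alpha(\sigma)$, where $\sigma\in\widehat P(n)$ has at most four parts.

\begin{lemma}\label{key}
For $2\le i\le n-2$ we have $\e_n\binom ni\in I_n$.
\end{lemma}
\begin{proof}
Put $j=n-i$. Multiply the relations~\eqref{bezout} for $i$ and for $j$ together, and then by $\binom ni$. By~\eqref{product}, the result is
\begin{equation}\label{four}
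\begin{split}
  \e_i\e_j\binom ni={}&a_ia_j\,\alpha(i,j)+a_ib_j\,\alpha(i,1,j-1)\\
  &+b_ia_j\,\alpha(1,i-1,j)+b_ib_j\,\alpha(1,i-1,1,j-1).
\end{split}
\end{equation}
No part on the right exceeds $n-2$, so $\e_i\e_j\binom ni\in I_n$. If $i$ or $j$ is even, then $\e_i\e_j=\e_n$ and we are done.

If both are odd, then $I_n$ contains $4\binom ni$. It also contains $i\binom ni=(j+1)\binom n{i-1}$, by the case just proved for the even numbers $i-1,j+1\ge2$. Since $i$ is coprime to~$4$, it contains $\binom ni$.
\end{proof}

It remains to take the greatest common divisor of these binomial coefficients, which is known. Part~(a) below is due to Ram~\cite{ram}. Part~(b) appears in Buchstaber and Ustinov \cite[Lemma~9.7]{bu}, as quoted in \cite[\S3]{bakuradze}; more general truncated rows of Pascal's triangle are studied in~\cite{jos,kl}. We prove both parts for completeness, with no claim of novelty.

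\begin{lemma}\label{pascal}
We have
\[
  \textup{(a)}\ \gcd_{1\le i\le n-1}\binom ni=m_{n-1}\quad(n\ge2),\qquad
  \textup{(b)}\ \gcd_{2\le i\le n-2}\binom ni=m_{n-1}m_{n-2}\quad(n\ge4).
\]
\end{lemma}
\begin{proof}
(a) For a prime $p$, write $n=p^sr$ with $p\nmid r$. Then $(1+x)^n\equiv(1+x^{p^s})^r\pmod p$. If $r>1$, then $\binom n{p^s}\equiv r\not\equiv0$, so $p$ does not divide the gcd. If $r=1$, then $p$ divides the gcd. In this case Pascal's rule gives $\binom{n-1}i\equiv(-1)^i\pmod p$ for $0\le i\le n-1$, so $p^2$ does not divide $\binom n{n/p}=p\binom{n-1}{n/p-1}$.

(b) Call this greatest common divisor $D$. By~(a), $\gcd(D,n)=m_{n-1}$. Next, compare the lists
\[
  \tbinom{n-1}1,\ \tbinom{n-1}2,\ \ldots,\ \tbinom{n-1}{n-2}
  \qquad\text{and}\qquad
  n-1,\ \tbinom n2,\ \ldots,\ \tbinom n{n-2}.
\]
The second consists of the initial term of the first and the sums of its adjacent terms. The two lists therefore have the same gcd, and (a) gives $\gcd(D,n-1)=m_{n-2}$. Finally, $D$ divides $2\binom n2=n(n-1)$, a product of coprime numbers. Hence
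\[
  D=\gcd(D,n)\gcd(D,n-1)=m_{n-1}m_{n-2}.\qedhere
\]
\end{proof}

We now obtain \cite[Theorem~2.4]{llp}, together with the integral statement that follows it there and a bound on the number of factors.

\begin{theorem}\label{main}
The classes $[N_\sigma]$ with $\sigma\in\widehat P(n)$, $n\ge3$, generate $\OSU[\frac12]$ as a $\Z[\frac12]$-algebra. More precisely, for every $n\ge3$ there is an integral linear combination $z_{n-1}\in\OSU_{2n-2}$ of the classes $[N_\sigma]$, where $\sigma\in\widehat P(n)$ has at most four parts, such that $s_{n-1}(z_{n-1})=g(n)$. These combinations can serve as the generators $y_{n-1}$ in Theorem~\ref{novikov}.
\end{theorem}
\begin{proof}
For $n\ge4$, Lemmas~\ref{key} and~\ref{pascal}\,(b) give $g(n)=\e_nm_{n-1}m_{n-2}\in I_n$. For $n=3$ we have $g(3)=48=\alpha(1,1,1)\in I_3$. Lemma~\ref{snumber} now provides the combinations $z_{n-1}$.

By Theorem~\ref{novikov}, in $\OSU[\frac12]$ we have $z_i=\lambda_iy_i+f_i(y_2,\ldots,y_{i-1})$, where $\lambda_i\in\Z[\frac12]$ and $f_i$ is a homogeneous polynomial of graded degree~$2i$. The $s$-number vanishes on products and $s_i(z_i)=s_i(y_i)\ne0$, so $\lambda_i=1$. This triangular substitution is invertible, and hence $\OSU[\frac12]=\Z[\frac12][z_2,z_3,\ldots]$.
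\end{proof}

The second paragraph of the proof of Lemma~\ref{key} is needed only for the integral statement, since $\e_i\e_j$ is a unit in $\Z[\frac12]$.

Although the theorem does not require it, we also recover the equality $\gcd_{\sigma\in\widehat P(n)}\alpha(\sigma)=g(n)$ of \cite[Lemma~2.3]{llp}. Since $g(n)\in I_n$, it suffices to check that $g(n)$ divides each $\alpha(\sigma)$. For $n=3$ the only partition is $(1,1,1)$. For $n\ge4$ write $\sigma=\rho\cup\tau$, where $\rho$ is a single part greater than~$1$, or $\rho=(1,1)$ if there is no such part. Then $\rho$ is a partition of some $i$ with $2\le i\le n-2$. If $n$ is odd, then $\rho$ or $\tau$ has an odd part $t$, and the even number $(t+1)^t$ divides $\alpha(\rho)\alpha(\tau)$ by~\eqref{product}. So for either parity of $n$, formula~\eqref{product} shows that $\alpha(\sigma)$ is a multiple of $\e_n\binom ni$, and hence of $g(n)$ by Lemma~\ref{pascal}\,(b).

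\section{Generators in low dimensions}

For $n=4$ and $n=5$ we have $g(n)=\e_n\binom n2$, so the single relation~\eqref{four} with $i=2$ gives a generator.

\begin{example}
For $i=2$ and $i=3$, the relations~\eqref{bezout} can be taken to be $9-8=1$ and $11\cdot64-13\cdot54=2$. With the sign from Lemma~\ref{snumber}, they give
\begin{align*}
  z_3&=-[N_{(2,2)}]+2[N_{(1,1,2)}]-[N_{(1,1,1,1)}],\\
  z_4&=11\bigl([N_{(1,1,3)}]-[N_{(2,3)}]\bigr)-13\bigl([N_{(1,1,1,2)}]-[N_{(1,2,2)}]\bigr).
\end{align*}
As a check,
\begin{align*}
  s_3(z_3)&=486-2\cdot432+384=6=g(4),\\
  s_4(z_4)&=11(5760-5120)-13(4860-4320)=20=g(5).
\end{align*}
\end{example}

\begin{example}
The bound of four parts in Theorem~\ref{main} cannot be lowered for $n=4$. The only partitions in $\widehat P(4)$ with at most three parts are $(2,2)$ and $(1,1,2)$. Their degrees $486$ and $432$ have greatest common divisor $54=9g(4)$. The corresponding hypersurfaces therefore span a subgroup of index $9$ in $\OSU_6[\frac12]=\Z[\frac12]\,y_3$, even with coefficients in $\Z[\frac12]$.
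\end{example}

\end{document}
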